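\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\vg}{\mathsf{v}}
\newcommand{\bv}{{\beta_v}}
\newcommand{\lsv}{\lambda_v^\sigma}
\newcommand{\hole}[1]{\langle #1\rangle}
\newcommand{\sub}[2]{\{#1/#2\}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\as}{\mathsf{a}}
\newcommand{\app}{\mathbin{@}}

\begin{document}

\title[Unique standardization and exact conservativity]{Unique standardization and exact conservativity of the shuffling calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{call-by-value, standardization, permutation equivalence, sigma-reduction, conservativity}

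\begin{abstract}
The shuffling calculus adds two commutation rules to Plotkin's call-by-value lambda-calculus. Guerrieri, Paolini and Ronchi Della Rocca proved a weak standardization theorem for it, derived conservativity results, and conjectured that its redexes can be totally ordered. We prove this conjecture, together with uniqueness: every reduction is permutation equivalent to exactly one standard reduction. The overlaps between the rules are resolved by a triangle and a pentagon. We then determine the exact extent of conservativity. We characterize the reductions from which the commutation rules can be eliminated, the terms that gain no new ancestors from these rules, and the terms whose conversion class they do not enlarge.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In Plotkin's call-by-value $\lambda$-calculus $\lambda_v$ \cite{Plo75}, a $\beta$-redex can be fired only if its argument is a value. On open terms a redex may therefore wait forever, and hide other redexes while it waits. With $\Delta=\lambda x.xx$, the term $(\lambda y.\Delta)(zz)\Delta$ is $\bv$-normal, although it is observationally equivalent to $\Omega=\Delta\Delta$. The \emph{shuffling calculus} $\lsv$ of Carraro and Guerrieri \cite{CG14} removes such obstructions by two commutation rules, $\sigma_1$ and $\sigma_3$. We write $\to_\vg$ for the union of $\bv$-, $\sigma_1$- and $\sigma_3$-reduction.

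Guerrieri, Paolini and Ronchi Della Rocca \cite{GPR17} showed that $\lsv$ is sound for the observational equivalence of $\lambda_v$, and that the two calculi have the same solvable and the same potentially valuable terms. Their tool is a standardization theorem that is \emph{weak}, since it leaves the head $\sigma$-redexes unordered. They showed that neither $\sigma$-rule can be given priority over the other, and conjectured \cite[Section~6]{GPR17} that a suitable interleaving of the two yields a total order on all redexes.

\medskip
Our first result proves this conjecture. We order head redexes by depth, \emph{innermost first}, whatever their rule. A reduction is standard if the ranks of the redexes that it fires never decrease. We obtain standardization in the strong form that L\'evy and Klop established for the ordinary $\lambda$-calculus (Theorem~\ref{thm:std}):
\begin{quote}
\emph{Every reduction of $\lsv$ is permutation equivalent to exactly one standard reduction.}
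\end{quote}
Permutation equivalence identifies the two sides of one local confluence diagram for each pair of redexes, including the overlapping pairs. On $\bv$-reductions it coincides with L\'evy's equivalence (Theorem~\ref{thm:faithful}).

Our second result gives necessary and sufficient conditions for conservativity. Call a $\bv$-reduction from $N$ \emph{clearing} if it leaves no residual of any $\beta$-redex of $N$. For every term $N$ we prove the following (Theorem~\ref{thm:exact}).
\begin{itemize}
\item Every reduction to $N$ is equivalent to a $\bv$-reduction iff $N$ is $\beta$-normal.
\item $M\to_\vg^*N$ implies $M\to_\bv^*N$, for all $M$, iff there is a clearing reduction from $N$ to itself.
\item $M=_\vg N$ implies $M=_\bv N$, for all $M$, iff every $\bv$-reduct of $N$ has a clearing reduction.
\end{itemize}
The conservativity of solvability in \cite{GPR17} is the instance $N=\lambda x.x$.

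\subsection*{Related work}
The closest earlier work is \cite{GPR17}. Accattoli, Faggian and Guerrieri \cite{AFG21} gave a short modular proof of its factorization theorem, with a head reduction that is still non-deterministic. Normalizing strategies for $\lsv$ are in \cite{Gue15}. Factorization and normalization for a calculus with a similar associativity rule are studied in \cite{FGLT22}. Accattoli and Guerrieri \cite{AG22} compare solvability across several call-by-value calculi. To our knowledge, neither the conjecture nor the characterizations above have been settled before.

Several of our tools are borrowed. Permutation equivalence and the uniqueness of standard reductions go back to L\'evy \cite{Lev78} and Klop \cite{Klo80}, and our uniqueness proof follows Klop's plan of extracting the least contracted redex. Defining standard reductions by non-decreasing degrees is the approach of Paolini and Ronchi Della Rocca \cite{PR04}. The inductive argument for existence adapts those of Plotkin \cite{Plo75} and Kashima \cite{Kas00}. The pentagon is Mac Lane's \cite{Mac63}. Melli\`es developed an axiomatic theory of standardization \cite{Mel05}, and a residual theory that covers the critical pair of associativity \cite{Mel02}. For associativity alone, Zeilberger \cite{Zei19} proved that canonical derivations are unique. Here associativity has to be combined with a rule that overlaps with it, and that copies and erases its redexes.

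\subsection*{Outline}
Section~\ref{sect:calculus} presents $\lsv$ and permutation equivalence. Section~\ref{sect:seq} defines the order and proves sequentialization. Section~\ref{sect:std} proves that standard reductions exist and are unique. Section~\ref{sect:cons} contains the conservativity results, and Section~\ref{sect:concl} lists some remaining questions. The only external result used in the proofs is the confluence of $\to_\bv$ \cite{Plo75}.

\section{The shuffling calculus and its permutations}\label{sect:calculus}

\begin{defi}[Term, value, frame]
Values and terms are given by
\[
V,W ::= x\mid\lambda x.M, \qquad\qquad M,N,L,A,B ::= V\mid MN ,
\]
up to renaming of bound variables. A \emph{frame} is a context of the form $V\hole\cdot$ or $\hole\cdot L$. A \emph{let-frame} is a frame $(\lambda x.B)\hole\cdot$. A \emph{stack} is a composite $F_1\cdots F_n$ of $n\ge0$ frames, written outermost first. For a frame $F$ and a let-frame $G=(\lambda x.B)\hole\cdot$ with $x\notin\fv(F)$, we put
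\[
F*G=(\lambda x.F\hole B)\hole\cdot .
\]
\end{defi}

We write $I=\lambda x.x$. A \emph{$\beta$-redex} is any term $(\lambda x.B)A$, and a term is \emph{$\beta$-normal} if it contains none.

\begin{defi}[Reduction rules]
The rules of $\lsv$, applicable in any context, are
\[
\beta:\ (\lambda x.B)V\mapsto B\sub Vx, \qquad\qquad
\sigma(F,G):\ FG\hole N\mapsto(F*G)\hole N\quad(G\text{ a let-frame}).
\]
They generate $\to_\bv$ and $\to_\sigma$, whose union is $\to_\vg$. The corresponding conversions are $=_\bv$ and $=_\vg$.
\end{defi}

The second rule is $\sigma_1$ when $F=\hole\cdot L$ and $\sigma_3$ when $F=V\hole\cdot$, as observed in \cite{GPR17}. An unqualified \emph{redex} is an instance of one of the two left-hand sides. A term is a redex in at most one way.

A \emph{step} is a term together with an occurrence of a redex in it. A \emph{reduction} is a source term together with a finite sequence of consecutive steps, and $\rho;\tau$ denotes concatenation. A reduction $\rho$ can be placed in a context, and it can be instantiated to $\rho\sub Vx$. If $\nu:V\to_\vg^*V'$, then $B\sub\nu x$ is the reduction from $B\sub Vx$ to $B\sub{V'}x$ that performs $\nu$ in each copy of $V$, from left to right.

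A \emph{step of a frame} is a step in its term $V$ or $L$. It preserves the form of the frame, and whether it is a let-frame. Steps $f$ of $F$ and $g$ of $G$ give steps $f*G$ and $F*g$ of $F*G$. For let-frames $G$ and $H=(\lambda y.B)\hole\cdot$, contracting $FG\hole B$ under $\lambda y$ gives a step of frames
\[
\as(F,G,H):\ F*(G*H)\to(F*G)*H .
\]

\begin{defi}[Tile, permutation equivalence]\label{def:tiles}
Two distinct steps with the same source are, up to the surrounding context, in one of the five configurations below. Their \emph{tile} is the displayed pair of reductions. We keep the name of a step when its redex is merely moved.
\begin{enumerate}
\item[(T1)] Disjoint redexes $u$ and $t$: \ $u;t\equiv t;u$.
\item[(T2)] A redex $(\lambda x.B)V$ and a step $u$ inside it: \ $u;\beta\equiv\beta;u\sub Vx$ if $u$ is in $B$, and $u;\beta\equiv\beta;B\sub ux$ if $u$ is in $V$.
\item[(T3)] A redex $FG\hole N$ and a step $u$ in $F$, $G$ or $N$: \ $u;\sigma\equiv\sigma;u$.
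\item[(T4)] The \emph{triangle}, on $FG\hole V$ with $G$ a let-frame: \ $\sigma(F,G);\beta\equiv\beta$.
\item[(T5)] The \emph{pentagon}, on $FGH\hole N$ with $G,H$ let-frames:
\[
\sigma(F,G);\sigma(F*G,H)\ \equiv\ \sigma(G,H);\sigma(F,G*H);\as(F,G,H).
\]
\end{enumerate}
\emph{Permutation equivalence} $\equiv$ is the least equivalence on reductions that contains all tiles and is compatible with concatenation.
\end{defi}

The list is exhaustive. Indeed, a redex strictly inside $FG\hole N$ lies in $F$, $G$ or $N$, unless it is $G\hole N$ itself. In that case $N$ is a value or has the form $H\hole{N'}$ with $H$ a let-frame. Equivalent reductions have the same source and the same target.

\begin{lem}[Closure properties]\label{lem:closure}
Let $\rho:B\to_\vg^*B'$ and $\nu:V\to_\vg^*V'$.
\begin{enumerate}
\item The relation $\equiv$ is preserved by contexts and by $\rho\mapsto\rho\sub Vx$.
\item $B\sub{(\nu;\nu')}x\equiv B\sub\nu x;B\sub{\nu'}x$. If $\nu\equiv\nu''$, then $B\sub\nu x\equiv B\sub{\nu''}x$.
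\item \textup{(T1)--(T3)} hold for reductions in place of the steps $u$ and $t$.
\item $\rho\sub Vx;B'\sub\nu x\equiv B\sub\nu x;\rho\sub{V'}x$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Both operations send tiles to tiles, since values are closed under substitution.

(2) The copies of $V$ are disjoint, so (T1) gives the first claim. The second follows from (1).

(3) Use induction on the lengths, and (2) for the second form of (T2).

(4) By (2), we may assume that $\rho$ and $\nu$ are single steps. Each copy of $V$ in $B\sub Vx$ is either disjoint from the redex of $\rho$, or lies in one of the parts of that redex named in (T2) and (T3). These tiles and (T1) move all steps of $B\sub\nu x$ after $\rho$. The result has one step in each copy of $V$ in $B'\sub Vx$, and (T1) puts these steps in order.
\end{proof}

\section{Sequentialization}\label{sect:seq}

Every term can be written uniquely as
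\[
M=F_1\cdots F_n\hole W,
\]
where $W$ is a value and, if $n>0$, the last frame has the form $V\hole\cdot$. Indeed, for $M=AB$ the first frame must be $A\hole\cdot$ if $A$ is a value, and $\hole\cdot B$ otherwise. We call $F_1\cdots F_n$ the \emph{spine} of $M$.

\begin{defi}[Head redex, component]
The subterm at \emph{level} $i$ of $M$, for $1\le i\le n$, is $F_i\cdots F_n\hole W$. If it is a redex, it is a \emph{head redex}. The \emph{components} of $M$ are the terms $L$ in the frames $\hole\cdot L$ of its spine, and the bodies of the abstractions among $W$ and the values $V$ in the frames $V\hole\cdot$. They are listed from left to right, as they occur in $M$. Every other redex lies in exactly one component and is called \emph{internal}.
\end{defi}

Level $n$ is a redex iff $F_n$ is a let-frame, and then the rule is $\beta$. Level $i<n$ is a redex iff $F_{i+1}$ is a let-frame, and then the rule is $\sigma(F_i,F_{i+1})$. These are the head redexes of \cite{GPR17}.

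\begin{rem}\label{rem:internal}
An internal step changes one component and nothing else. In particular, it preserves the levels and rules of the head redexes. An internal reduction $\iota$ thus induces reductions $\iota_1,\dots,\iota_m$ of the components, and $\iota\equiv\iota_1;\dots;\iota_m$ by (T1). Components are proper subterms.
\end{rem}

\begin{defi}[Order, degree, standard reduction]\label{def:order}
The redexes of $M$ are totally ordered, by induction on $M$, as follows. The head redexes come first, by \emph{decreasing} level. They are followed by the redexes of the first component in their own order, then by those of the second component, and so on. The \emph{degree} of a step is the number of redexes that precede the one it fires. A reduction is \emph{standard} if the degrees of its steps are non-decreasing.
\end{defi}

A step is determined by its source and its degree. A head $\beta$-step always has degree $0$.

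\begin{thm}[Sequentialization; proved in Section~\ref{sect:seqproof}]\label{thm:seq}
Every reduction is equivalent to some $h;\iota$, where $h$ is a standard reduction made of head steps and $\iota$ is internal.
\end{thm}

\subsection{Proof of the Sequentialization Theorem}\label{sect:seqproof}

The first lemma says that every tile has a well-defined orientation with respect to the order.

\begin{lem}[Swap]\label{lem:swap}
Let $u:M\to_\vg M'$ have degree $d$.
\begin{enumerate}
\item The first $d$ redexes of $M$ correspond, in order, to the first $d$ redexes of $M'$. Head redexes correspond to head redexes with the same rule \textup{(}$\beta$ or $\sigma$\textup{)}. Redexes of the $j$-th component correspond to redexes of the $j$-th component.
\item Let $k<d$, and let $r$ and $r'$ be the steps of degree $k$ from $M$ and $M'$. The tile of $r$ and $u$ has the form
\[
u;r'\ \equiv\ r;(u/k),
\]
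where every step of the reduction $u/k$ has degree at least $k$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction on $M$. We may assume $d>0$.
\begin{itemize}
\item Suppose that $u$ is a head step. Then $u=\sigma(F_i,F_{i+1})$, and the first $d$ redexes are the head redexes at levels above $i$, that is, at levels $j>i$. The spine of $M'$ is obtained by replacing $F_iF_{i+1}$ with $F_i*F_{i+1}$. Both $F_{i+1}$ and $F_i*F_{i+1}$ are let-frames. Hence level $j>i$ of $M$ is a redex iff level $j-1$ of $M'$ is, with the same rule. This proves (1).

Let $r$ be at level $j$. The tile is (T3) if $j>i+1$, and (T4) or (T5) if $j=i+1$. In each case it has the stated form. If $r$ is a $\beta$-step, then $k=0$ and the bound is trivial. Otherwise the target of $r$ has $k$ head redexes at levels $\ge j$. The reduction $u/k$ is a head $\sigma$-step at level $i<j$, followed in (T5) by an internal step. Both steps come after those $k$ redexes, which persist by (1).

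\item Suppose that $u$ lies in the $j$-th component. The head redexes and the earlier components are unchanged, so (1) follows from the induction hypothesis for that component.

If $r$ is a head step, the tile is (T1), (T2) or (T3). Then either $k=0$, or $r$ is a $\sigma$-step and $u/k$ is one internal step from a term with at least $k$ head redexes. If $r$ lies in an earlier component, the tile is (T1). Then $u/k$ is $u$, which is still preceded by the first $k$ redexes, by (1) applied to $r$. If $r$ lies in the $j$-th component, use the induction hypothesis: degrees in the component and degrees in $M$ differ by a constant.\qedhere
\end{itemize}
\end{proof}

Repeated swaps may duplicate steps, so their termination is not evident. We use an inductive class of reductions instead. For $\rho:M\to_\vg^*M'$ and $\tau:N\to_\vg^*N'$, put $\rho\app\tau=(\rho N);(M'\tau)$.

\begin{defi}[Regular reduction]
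The \emph{regular} reductions form the least set that is closed under $\equiv$ and satisfies:
\begin{enumerate}
\item[(R1)] the empty reduction of a variable is regular;
\item[(R2)] if $\rho$ is regular, so is $\lambda x.\rho$;
\item[(R3)] if $\rho$ and $\tau$ are regular, so is $\rho\app\tau$;
\item[(R4)] if $u$ is a head step and $\rho$ is regular, so is $u;\rho$.
\end{enumerate}
An internal reduction is \emph{tame} if it induces a regular reduction on each component.
\end{defi}

By (T1), a tame reduction is equivalent to one assembled from the reductions of its components by (R1)--(R3). It is therefore regular.

\begin{lem}[Substitution]\label{lem:subst}
If $\rho:B\to_\vg^*B'$ and $\nu:V\to_\vg^*V'$ are regular, then so is $\rho[\nu]=\rho\sub Vx;B'\sub\nu x$.
\end{lem}
\begin{proof}
By induction on the derivation that $\rho$ is regular. Closure under $\equiv$ is handled by Lemma~\ref{lem:closure}(1). In (R1), $\rho[\nu]$ is $\nu$ or the empty reduction of a variable. For (R2) and (R3), we have $(\lambda y.\rho)[\nu]=\lambda y.\rho[\nu]$ and, by (T1), $(\rho\app\tau)[\nu]\equiv\rho[\nu]\app\tau[\nu]$. For (R4), substituting a value preserves the form of the frames of the spine. So $u\sub Vx$ is a head step, and $(u;\rho)[\nu]=u\sub Vx;\rho[\nu]$.
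\end{proof}

\begin{lem}[Splitting]\label{lem:split}
Every regular reduction is equivalent to some $h;\iota$, where $h$ is made of head steps and $\iota$ is tame.
\end{lem}
\begin{proof}
By induction on the derivation. Only (R3) is not immediate. Let $\rho\equiv h_1;\iota_1$ and $\tau\equiv h_2;\iota_2$ be splittings, where $h_1$ ends in $M_0$ and $\tau$ starts from $N$. The steps of $h_1N$ are head steps, because the source of a head step is an application.
\begin{itemize}
\item If $M_0$ is not a value, then $\rho\app\tau\equiv(h_1N);(\iota_1\app\tau)$. The components of $M_0N$ are those of $M_0$ together with $N$, so $\iota_1\app\tau$ is tame.
\item If $M_0$ is a value, then $\rho\app\tau\equiv(h_1N);(M_0h_2);(\iota_1\app\iota_2)$ by (T1). Here $M_0h_2$ is made of head steps and $\iota_1\app\iota_2$ is tame.\qedhere
\end{itemize}
\end{proof}

\begin{lem}[Key Lemma]\label{lem:key}
Every reduction is regular.
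\end{lem}
\begin{proof}
Empty reductions are regular by (R1)--(R3). It suffices to show that $\rho;u$ is regular whenever $\rho$ is regular and $u$ is a step. We use induction on the size of the source of $u$. Write $\rho\equiv h;\iota$ as in Lemma~\ref{lem:split}.

If $u$ is internal, the induction hypothesis for its component shows that $\iota;u$ is tame. We conclude by (R4).

Let $u$ be a head step. By Remark~\ref{rem:internal}, the source of $\iota$ has a corresponding head step $u_0$. Write this source as $E\hole R$, where $R$ is the redex of $u_0$. Up to (T1), $\iota$ has the form $e\hole\theta$, where $\theta$ reduces $R$ and $e$ consists of regular reductions in the frames of $E$. Here $e\hole\theta$ is formed by iterating $\app$, so the operation $e\hole\cdot$ preserves regularity. There are two cases, both by Lemma~\ref{lem:closure}(3).
\begin{itemize}
\item If $R=(\lambda x.B)W$, then $\theta=(\lambda x.b)\app\nu$ with $b$ and $\nu$ regular, and $\iota;u\equiv u_0;e\hole{b[\nu]}$.
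\item If $R=F\hole{(\lambda x.B)N}$, then $\theta=f\hole{(\lambda x.b)\app\tau}$ with $f$, $b$ and $\tau$ regular, and $\iota;u\equiv u_0;e\hole{(\lambda x.f\hole b)\app\tau}$.
\end{itemize}
In both cases the reduction after $u_0$ is regular, by Lemma~\ref{lem:subst}, (R2) and (R3). Now (R4) shows that $\rho;u$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
By Lemmas~\ref{lem:split} and~\ref{lem:key}, it suffices to treat a reduction made of head steps. We sort it in two phases.

Suppose that a head $\sigma$-step $u$ is immediately followed by a head $\beta$-step. A head $\sigma$-step does not change whether the last frame of the spine is a let-frame. So the source of $u$ already has a head $\beta$-step $r$, and the pair can be replaced by $r;(u/0)$. In (T4), $u/0$ is empty. In (T3) it is a single $\sigma$-step, and it is still a head step: firing $r$ preserves the spine down to the let-frame of $u$. The number of pairs formed by a $\sigma$-step and a later $\beta$-step decreases. Eventually all $\beta$-steps come first, and they have degree $0$.

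Now consider the remaining head $\sigma$-steps. If two consecutive ones have degrees $d>k$, swap them by Lemma~\ref{lem:swap}. This gives two head $\sigma$-steps, the first of degree $k$, followed by at most one internal step. Move this internal step past all later head steps by (T1) and (T3). It remains a single internal step, and by Remark~\ref{rem:internal} the degrees of those head steps do not change. The word of degrees of the head steps keeps its length and decreases lexicographically. Hence the process stops, and it stops at a non-decreasing word.
\end{proof}

\section{Standardization}\label{sect:std}

We first describe standard reductions by induction on terms.

\begin{lem}[Shape of standard reductions]\label{lem:shape}
A reduction is standard iff it has the form $h;\iota_1;\dots;\iota_m$, where $h$ is a standard reduction made of head steps and $\iota_j$ is a standard reduction of the $j$-th component of the target of $h$. In such an $h$, all $\beta$-steps precede all $\sigma$-steps.
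\end{lem}
\begin{proof}
If a step in the $j$-th component is followed by a head step, or by a step in an earlier component, the degree strictly decreases. Conversely, by Lemma~\ref{lem:swap}(1), the degree does not decrease when we pass from a head step to an internal step, or from one component to a later one. During a reduction of one component, degrees in that component and in the whole term differ by a constant. Finally, a head $\sigma$-step followed by a head $\beta$-step has positive degree, as seen in the proof of Theorem~\ref{thm:seq}.
\end{proof}

Unfolding this description shows that our standard reductions are also standard in the sense of \cite[Definition~4.2]{GPR17}. The next theorem therefore refines the weak standardization proved there.

\begin{thm}[Standardization]\label{thm:std}
Every reduction $\rho$ is permutation equivalent to exactly one standard reduction $\mathsf{st}(\rho)$.
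\end{thm}

\begin{proof}[Proof of existence]
By induction on the size of the target of $\rho$. By Theorem~\ref{thm:seq} and Remark~\ref{rem:internal}, $\rho\equiv h;\iota_1;\dots;\iota_m$ with $h$ a standard reduction made of head steps. Each $\iota_j$ ends in a proper subterm of the target of $\rho$, so it is equivalent to a standard reduction. Apply Lemma~\ref{lem:shape}.
\end{proof}

For uniqueness we need to know that swaps are compatible with tiles. If all steps of $\alpha=u_1;\dots;u_p$ have degree greater than $k$, define its \emph{projection}
\[
\alpha/k=(u_1/k);\dots;(u_p/k).
\]
By Lemma~\ref{lem:swap}, both sides of the tile of two steps $u$ and $t$ have least degree $\min(\deg u,\deg t)$.

\begin{lem}[Projection of tiles]\label{lem:cube}
Let $T_1\equiv T_2$ be the tile of two steps $u,t$ from $M$, both of degree greater than $k$. Then $T_1/k\equiv T_2/k$.
\end{lem}
\begin{proof}
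By induction on $M$. Let $r$ be the step of degree $k$ from $M$.

Suppose first that $r$ lies in the $j$-th component. Then $u$ and $t$ lie in components of index at least $j$. Steps in the $j$-th component are projected within that component, and steps in later ones project to themselves. If $u$ and $t$ both lie in the $j$-th component, use the induction hypothesis. If they lie in the same later component, the tile projects to itself. If they lie in different components, their projections commute by (T1).

Now let $r$ be a head step. Write $M=E\hole R$, where the redex $R$ of $r$ is either $(\lambda x.B)W$ (the \emph{$\beta$-case}) or $FG\hole N$ (the \emph{$\sigma$-case}). Let $Y$ be the last frame of $E$, if there is one. A step of degree greater than $k$ is of one of three kinds.
\begin{itemize}
\item An \emph{outer} step is a step of a frame of $E$, or a $\sigma$-step merging two adjacent frames of $E$. It projects to itself.
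\item An \emph{inner} step is an internal step of $M$ located in $R$. Its projection is given by (T2) or (T3).
\item The \emph{critical} step merges $Y$ with the first frame of $R$, when the latter is a let-frame. Its projection is empty in the $\beta$-case, and is $\sigma(Y,F*G);\as(Y,F,G)$ in the $\sigma$-case.
\end{itemize}
The same classification applies at each term along the tile, relative to the redex of degree $k$ of that term. We examine all pairs.

\smallskip
\emph{Two outer steps.} The tile consists of outer steps and does not depend on the term placed in $E$. It projects to a tile.

\smallskip
\emph{An outer and an inner step.} The tile is a commutation, (T1) or (T3). Its projection commutes the outer step with a reduction in the hole of $E$, which is allowed by Lemma~\ref{lem:closure}(3).

\smallskip
\emph{Two inner steps.} In the $\beta$-case, apply part (1), (2) or (4) of Lemma~\ref{lem:closure}, according as both steps are in $B$, both are in $W$, or one is in each. In the $\sigma$-case, $r$ only moves the pairwise disjoint subterms that contain the two steps, so the tile projects to a tile.

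\smallskip
\emph{The critical step $c$ and a step $u$ that does not merge $Y$ with the preceding frame.} The tile is $u;c\equiv c;u$. In the $\beta$-case, $c$ projects to the empty reduction. The two occurrences of $u$ then have the same projection, since $Y\hole B\sub Wx=Y\hole{B\sub Wx}$. In the $\sigma$-case, the projections are $u;\sigma;\as$ and $\sigma;\as;u$. They are equivalent by two uses of (T1) or (T3).

\smallskip
\emph{The critical step and $\sigma(X,Y)$, where $X$ is the frame preceding $Y$.} In the $\beta$-case, put $G=(\lambda x.B)\hole\cdot$. The tile is
\[
\sigma(X,Y);\sigma(X*Y,G)\ \equiv\ \sigma(Y,G);\sigma(X,Y*G);\as(X,Y,G).
\]
All steps are critical except the first on the left and the last on the right. Both of these project to $\sigma(X,Y)$ on $XY\hole{B\sub Wx}$.

In the $\sigma$-case, the tile is
\[
\sigma(X,Y);\sigma(X*Y,F)\ \equiv\ \sigma(Y,F);\sigma(X,Y*F);\as(X,Y,F).
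\]
Its two sides project to
\begin{align*}
P_1&=\sigma(X,Y);\ \sigma(X*Y,F*G);\ \as(X*Y,F,G),\\
P_2&=\sigma(Y,F*G);\ \as(Y,F,G);\ \sigma(X,(Y*F)*G);\ \as(X,Y*F,G);\ \as(X,Y,F)*G .
\end{align*}
Put $S=\sigma(Y,F*G);\sigma(X,Y*(F*G))$. Applying (T5) to the first two steps of $P_1$, and (T3) to the second and third steps of $P_2$, gives
\begin{align*}
P_1&\equiv S;\ \as(X,Y,F*G);\ \as(X*Y,F,G),\\
P_2&\equiv S;\ X*\as(Y,F,G);\ \as(X,Y*F,G);\ \as(X,Y,F)*G .
\end{align*}
Write $G=(\lambda y.C)\hole\cdot$. After $S$, all steps take place under $\lambda y$, starting from the term $XYF\hole C$. There they read $\sigma(X,Y);\sigma(X*Y,F)$ and $\sigma(Y,F);\sigma(X,Y*F);\as(X,Y,F)$. These are the two sides of (T5), so $P_1\equiv P_2$.
\end{proof}

Let $\mu(\rho)$ be the least degree of a step of $\rho$, with $\mu(\rho)=\infty$ if $\rho$ is empty. If $\mu(\rho)=k<\infty$, write $\rho=\alpha;r';\gamma$, where $r'$ is the first step of degree $k$, and put
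\[
\rho^-=(\alpha/k);\gamma .
\]
By Lemma~\ref{lem:swap}, $\rho\equiv r;\rho^-$, where $r$ is the step of degree $k$ from the source of $\rho$.

\begin{lem}[Extraction]\label{lem:extract}
If $\rho\equiv\tau$, then $\mu(\rho)=\mu(\tau)$. If this number is finite, then $\rho^-\equiv\tau^-$.
\end{lem}
\begin{proof}
It suffices to consider $\rho=\alpha;T_1;\gamma$ and $\tau=\alpha;T_2;\gamma$ for a tile $T_1\equiv T_2$. Since $\mu(T_1)=\mu(T_2)$, the first claim holds. Let $k=\mu(\rho)$.
\begin{itemize}
\item If $\mu(\alpha)=k$, then $\rho^-$ and $\tau^-$ differ by the same tile.
\item If $\mu(\alpha)>k$ and $\mu(T_1)=k$, the sides of the tile are $u;r'$ and $r;(u/k)$. Both $\rho^-$ and $\tau^-$ are then equal to $(\alpha/k);(u/k);\gamma$.
\item Otherwise $\rho^-=(\alpha/k);(T_1/k);\gamma^-$ and $\tau^-=(\alpha/k);(T_2/k);\gamma^-$. Apply Lemma~\ref{lem:cube}.\qedhere
\end{itemize}
\end{proof}

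\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:std}]
Let $\rho\equiv\tau$ be standard. We use induction on the length of $\rho$. By Lemma~\ref{lem:extract}, either both are empty, or both start with the step $r$ of degree $\mu(\rho)$. In the second case $\rho=r;\rho^-$ and $\tau=r;\tau^-$, where $\rho^-$ and $\tau^-$ are standard and equivalent. By the induction hypothesis they are equal.
\end{proof}

Call a step \emph{principal} if it is a head step of degree $0$. It fires the head $\bv$-redex if there is one, and otherwise the innermost head $\sigma$-redex. This is a deterministic head reduction of the kind conjectured in \cite{GPR17}.

\begin{cor}\label{cor:std}\hfill
\begin{enumerate}
\item Every reduction is equivalent to a sequence of principal steps followed by a sequence of non-principal steps.
\item The standard form $\mathsf{st}(\rho)$ is computable, so $\equiv$ is decidable.
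\item Any two reductions from a term to a $\vg$-normal form are equivalent.
\end{enumerate}
\end{cor}
\begin{proof}
(1) follows from Theorem~\ref{thm:std} and Lemma~\ref{lem:shape}.

(2) For non-empty $\rho$, Lemma~\ref{lem:extract} gives $\mathsf{st}(\rho)=r;\mathsf{st}(\rho^-)$, where $r$ has degree $\mu(\rho)$. This recursion terminates because the standard form gets shorter.

(3) In a standard reduction, a step of positive degree is followed only by such steps. By Lemma~\ref{lem:swap}(1), the target then contains a redex. So a standard reduction to a normal form has only steps of degree $0$, and it is determined by its source.
\end{proof}

\begin{exa}
Two reductions from $I(\Delta I)I$ to $(\lambda z.(\lambda x.xI)(zz))I$ are shown to be weakly standard in \cite[Example~4.7]{GPR17}. They are the two sides of a pentagon. The short side has degrees $2,1$, and the long side has degrees $1,1,1$. Only the long side is standard in our sense.
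\end{exa}

\begin{rem}[The order on overlaps is forced]
Suppose that Theorem~\ref{thm:std} holds for some other total order on the redexes of each term.

The term $x(I(\Delta(zz)))$ has exactly two redexes. Its only reduction to $(\lambda y.x(I(yy)))(zz)$ fires the inner one, and then the unique redex of the resulting term. This reduction must be standard, so the inner redex must come first.

The term $x(Iz)$ also has exactly two redexes. If the $\sigma$-redex came first, both sides of its triangle would be standard, contradicting uniqueness.

Finally, uniqueness cannot be stated in terms of source and target alone. For any order, the empty reduction of $\Omega$ and the step $\Omega\to_\bv\Omega$ are both standard.
\end{rem}

\section{Conservativity}\label{sect:cons}

We first check that the new tiles identify no additional $\bv$-reductions. Let $\equiv_\bv$ be the equivalence generated by the tiles of pairs of $\bv$-steps. This is L\'evy's permutation equivalence for $\lambda_v$.

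\begin{thm}[Conservativity of permutations]\label{thm:faithful}
If $\rho$ is a $\bv$-reduction, then so is $\mathsf{st}(\rho)$, and $\rho\equiv_\bv\mathsf{st}(\rho)$. Hence $\equiv$ and $\equiv_\bv$ coincide on $\bv$-reductions.
\end{thm}
\begin{proof}
Restrict Lemma~\ref{lem:closure}, Lemmas~\ref{lem:subst}--\ref{lem:key} and the existence proof to $\bv$-steps and $\equiv_\bv$. They then use only (T1) and (T2) on $\bv$-steps, and no sorting of head steps is needed. This produces a standard $\bv$-reduction that is $\equiv_\bv$-equivalent to $\rho$. By uniqueness it is $\mathsf{st}(\rho)$.
\end{proof}

To detect whether $\sigma$-steps can be eliminated from a reduction, we let abstractions carry a \emph{mark}. Marks do not affect which steps are possible. They are copied and erased with their abstractions, and the mark of a contracted abstraction disappears. In addition, the step $\sigma(F,G)$ marks the abstraction of $F*G$, which we regard as the continuation of the abstraction of $G$.

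We only mark abstractions that are the function part of a $\beta$-redex. Inspection of the two rules shows that this condition is preserved by reduction. We may therefore speak of marked $\beta$-redexes. Along a $\bv$-reduction, marks follow residuals in the usual sense.

\begin{defi}[Trace, clearing reduction]
The \emph{trace} of a reduction is the set of marked $\beta$-redexes in its target, when its source is unmarked. A $\bv$-reduction from $N$ is \emph{clearing} if its target is unmarked when all $\beta$-redexes of $N$ are marked.
\end{defi}

\begin{thm}[Elimination of $\sigma$-steps]\label{thm:trace}
For a reduction $\rho$, the following are equivalent:
\begin{enumerate}
\item $\rho$ is equivalent to a $\bv$-reduction;
\item the trace of $\rho$ is empty;
\item $\mathsf{st}(\rho)$ is a $\bv$-reduction.
\end{enumerate}
\end{thm}
\begin{proof}
From any initial marking, the two sides of a tile produce the same marking. For (T1)--(T3), this holds because marks move with the subterms that contain them. In (T4), the only new mark is on the abstraction that is then contracted. In (T5), both sides mark exactly the abstractions of $G$ and $H$. So equivalent reductions have the same trace, which gives (1)$\Rightarrow$(2). The implication (3)$\Rightarrow$(1) is trivial.

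For (2)$\Rightarrow$(3), we show that a standard reduction $h;\iota_1;\dots;\iota_m$ containing a $\sigma$-step has non-empty trace. We use induction on the size of its target. If $h$ contains a $\sigma$-step, then by Lemma~\ref{lem:shape} it ends with one. That step marks the abstraction of a frame of the spine, and internal steps cannot remove this abstraction. Otherwise some $\iota_j$ contains a $\sigma$-step, and the induction hypothesis gives a mark in the $j$-th component of the target.
\end{proof}

\begin{cor}\label{cor:clear}
If $M\to_\vg^*N$ and there is a clearing reduction from $N$ to $P$, then $M\to_\bv^*P$.
\end{cor}
\begin{proof}
The trace of the first reduction consists of $\beta$-redexes of $N$. The concatenation of the two reductions therefore has empty trace.
\end{proof}

Two simulation lemmas complete the picture. The first one transfers a clearing reduction forwards along a $\sigma$-step.

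\begin{lem}\label{lem:forward}
If $M\to_\sigma M'$ and there is a clearing reduction from $M$ to $P$, then $M'\to_\bv^*P$.
\end{lem}
\begin{proof}
Extend the syntax with a constructor $\mathsf S(F,x.B,N)$, which is not a value. Give extended terms two readings as ordinary terms: the constructor is read first as $F\hole{(\lambda x.B)N}$, and second as $(\lambda x.F\hole B)N$. Both readings commute with the substitution of values. The terms $M$ and $M'$ are the two readings of an extended term with one occurrence of $\mathsf S$.

In the first reading of $\mathsf S$, the application contributed by $F$ is not a $\bv$-redex, because its hole contains an application. So a $\bv$-step on the first reading does one of two things. It either contracts an ordinary redex $(\lambda x.B)V$ of the extended term, or replaces some $\mathsf S(F,x.B,V)$ by $F\hole{B\sub Vx}$. Each of these is also a $\bv$-step on the second reading.

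Follow the clearing reduction in this way. Every occurrence of $\mathsf S$ carries a residual of a $\beta$-redex of $M$, so none is left at the end. The two readings of the final term are then both $P$.
\end{proof}

The second lemma is a converse to Corollary~\ref{cor:clear}. For a variable $w$ that does not occur in $N$, define $N^w$ by
\[
((\lambda x.B)A)^w=(\lambda x.\lambda d.B^w)\,A^w\,w\qquad(d\text{ fresh}),
\]
and homomorphically on terms that are not $\beta$-redexes.

\begin{lem}\label{lem:test}\hfill
\begin{enumerate}
\item There is a reduction $N^w\to_\vg^*N$ whose trace is the set of all $\beta$-redexes of $N$.
\item If $N^w\to_\bv^*P$ and $w\notin\fv(P)$, then there is a clearing reduction from $N$ to $P$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For each $\beta$-redex of $N$, perform
\[
(\lambda x.\lambda d.B)Aw\to_\sigma(\lambda x.(\lambda d.B)w)A\to_\bv(\lambda x.B)A .
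\]
The first step marks $\lambda x$, and the second keeps the mark.

(2) Extend the syntax with two constructors, neither of them a value, with the following readings. Here $d$ is fresh and $\lambda^\bullet$ is a marked abstraction.
\[
\begin{array}{l|l|l}
&\text{first reading}&\text{second reading}\\\hline
\mathsf L(x.B,A)&(\lambda x.\lambda d.B)Aw&(\lambda^\bullet x.B)A\\
\mathsf D(B)&(\lambda d.B)w&B
\end{array}
\]
Replace every $\beta$-redex of $N$ by $\mathsf L$. The first reading of the result is $N^w$, and the second is $N$ with all its $\beta$-redexes marked. Both readings commute with substituting values for variables other than $w$, and both send values to values.

A $\bv$-step on the first reading does one of three things:
\begin{itemize}
\item it contracts an ordinary redex of the extended term;
\item it replaces some $\mathsf L(x.B,V)$ by $\mathsf D(B\sub Vx)$;
\item it replaces some $\mathsf D(B)$ by $B$.
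\end{itemize}
On the second reading, the first two are $\bv$-steps of marked terms, and the third changes nothing. The first reading of each constructor contains $w$ free. So no constructor is left when $P$ is reached, and the second reading is then $P$ without marks.
\end{proof}

\begin{thm}[Exact conservativity]\label{thm:exact}
Let $N$ be a term.
\begin{enumerate}
\item Every reduction with target $N$ is equivalent to a $\bv$-reduction iff $N$ is $\beta$-normal.
\item $\{M\mid M\to_\vg^*N\}=\{M\mid M\to_\bv^*N\}$ iff there is a clearing reduction from $N$ to $N$.
\item $\{M\mid M=_\vg N\}=\{M\mid M=_\bv N\}$ iff every $\bv$-reduct of $N$, including $N$ itself, is the source of a clearing reduction.
\end{enumerate}
\end{thm}
\begin{proof}
(1) If $N$ is $\beta$-normal, every reduction to $N$ has empty trace. Otherwise the reduction of Lemma~\ref{lem:test}(1) has non-empty trace. Apply Theorem~\ref{thm:trace}.

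(2) Sufficiency is Corollary~\ref{cor:clear}. Conversely, if the two sets are equal, then $N^w\to_\bv^*N$ by Lemma~\ref{lem:test}(1). Lemma~\ref{lem:test}(2) gives the clearing reduction.

(3) Assume that the two sets are equal, and let $N\to_\bv^*P$. Then $P^w=_\vg N$, so $P^w=_\bv N=_\bv P$. By confluence of $\to_\bv$, the terms $P^w$ and $P$ have a common $\bv$-reduct $Q$. Since $w\notin\fv(P)$, also $w\notin\fv(Q)$. Lemma~\ref{lem:test}(2) gives a clearing reduction from $P$.

Conversely, assume that every $\bv$-reduct of $N$ has a clearing reduction. We claim that every $M$ with $M=_\bv N$ has one too. By confluence, $M\to_\bv^*Q$ for some $\bv$-reduct $Q$ of $N$. The residuals in $Q$ of the $\beta$-redexes of $M$ are $\beta$-redexes. Appending a clearing reduction from $Q$ therefore gives a clearing reduction from $M$.

It remains to show that the $\bv$-class of $N$ is closed under $\sigma$-steps in both directions. Let $M=_\bv N$, and take a clearing reduction from $M$ to some $P$. If $M\to_\sigma M'$, then $M'\to_\bv^*P$ by Lemma~\ref{lem:forward}. If $M'\to_\sigma M$, then $M'\to_\bv^*P$ by Corollary~\ref{cor:clear}. In both cases $M'=_\bv N$.
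\end{proof}

\begin{exa}
The conditions on $N$ in (1), (2) and (3) are successively weaker, and strictly so.
\begin{itemize}
\item The term $\Omega$ is not $\beta$-normal, but the step $\Omega\to_\bv\Omega$ is clearing. So every term that $\vg$-reduces to $\Omega$ also $\bv$-reduces to it.
\item The term $Iz$ satisfies (3) but not (2). Indeed, $(\lambda x.\lambda d.x)zw$ reduces to $Iz$ in $\lsv$ but not in $\lambda_v$.
\item The fixed-point combinator $\lambda f.DD$, with $D=\lambda y.f(\lambda z.yyz)$, satisfies (3). Each of its $\bv$-reducts has a single $\beta$-redex $DD$, and firing it is clearing.
\item The term $I(zz)$ satisfies none of the three conditions.
\end{itemize}
\end{exa}

\begin{rem}
The conservativity theorem of \cite{GPR17} for solvability and potential valuability is a special case of these results. Solvability asks for a reduction to $I$, which is $\beta$-normal, so Theorem~\ref{thm:exact}(1) applies. Potential valuability asks for a reduction to a value. A standard reduction to a value has no head $\sigma$-step, since such a step produces an application and internal steps preserve applications. Its head $\beta$-steps therefore already reach a value.
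\end{rem}

\section{Conclusions}\label{sect:concl}

The overlaps between the rules of $\lsv$ do not prevent strong standardization. Once head redexes are ordered innermost first, each permutation class contains exactly one standard reduction. This normal form also identifies what the commutation rules add to $\lambda_v$: they cannot be eliminated from a reduction exactly when a $\beta$-redex that they have moved survives to its end. Theorem~\ref{thm:exact} turns this criterion into exact conditions for conservativity of reduction and of conversion.

\subsection*{Future work}
Two further properties of the ordinary $\lambda$-calculus are not proved here for $\lsv$. We do not know whether the swaps of Lemma~\ref{lem:swap} terminate when they are applied in an arbitrary order. Nor have we shown that coinitial reductions have least upper bounds modulo $\equiv$; the theory of \cite{Mel02} seems the natural tool for that. Finally, our results compare the reductions and conversions of the two calculi. They do not characterize observational equivalence, which remains strictly coarser than $=_\vg$ even on normal forms \cite{GPR17}.

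\end{document}
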